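# Spectral and dynamical reflection agree in every channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral and dynamical reflection probabilities of a scalar one-dimensional Schrödinger operator are known to be equal. We prove this equality, channel by channel, for every self-adjoint operator whose current through a cut is locally trace class. This covers matrix potentials, long-range hopping and magnetic waveguides of any dimension. We then show that stationary random operators of this kind are reflectionless, whatever their spectral multiplicity. For ergodic strips this gives partial reflectionlessness of the Weyl matrices when only some Lyapunov exponents vanish, with no hyperbolicity assumption. As applications, we exclude absolutely continuous spectrum at all energies for a class of continuum random waveguides and for long-range Anderson models with any non-degenerate single-site law.

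## 1. Introduction

### 1.1 What was known

A scalar Schrödinger operator on the line has two reflection probabilities. The dynamical one, due to Davies and Simon [DS], is the probability that a state coming from the left returns to the left. The spectral one is $|(M_r+\overline{M_l})/(M_r+M_l)|^2$, where $M_l,M_r$ are the Weyl functions.

Breuer, Ryckman and Simon [BRS] proved that they are equal for scalar limit-point Schrödinger operators, and for Jacobi and CMV matrices. Landon, Panati, Panangaden and Zwicker [LPPZ], following [JLP], gave a short proof in the semibounded case by identifying both with an entry of a scattering matrix. Combined with Kotani theory, the equality proves the Deift–Simon conjecture that ergodic Jacobi matrices are dynamically reflectionless [BRS].

For more than one channel, the best results I know are the following.

- Behrndt, Malamud and Neidhardt [BMN] express the scattering matrix of two operators with trace class resolvent difference through an operator Weyl function. Related formulas for systems with leads are those of Fisher–Lee and Landauer–Büttiker [FL, AJPP].
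- Kotani and Simon [KS] proved that ergodic strips are spectrally reflectionless where *all* Lyapunov exponents vanish. As recounted in [GJY1], they conjectured that a partial version should hold when only some vanish.
- Ge, Jitomirskaya and You [GJY1] proved such a version, together with reducibility, for analytic one-frequency partially hyperbolic cocycles with two-dimensional centre. See [GJY2] and its references for other partially hyperbolic operators and for infinite-range duals of analytic quasiperiodic operators.

### 1.2 The general equality

Let $H$ be self-adjoint on a separable Hilbert space $\mathcal H$. Write $R(z)=(H-z)^{-1}$ and $E_I=1_I(H)$. Throughout, $I$ is a bounded open interval and $z=\lambda+i\varepsilon$ with $\varepsilon>0$. For compact $X$, let $s(X)$ be the decreasing sequence of its singular values, padded with zeros. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

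**Definition.** An orthogonal projection $\chi_r$ is a *cut* for $H$ if $C=[\chi_r,R(i)]$ is compact and $E_ICE_I$ is trace class for every $I$. Then $\chi_l=1-\chi_r$ is also a cut.

By Lemma 3.1 below, the Davies–Simon projections
$$P_a^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}\chi_ae^{-itH}P_{\rm ac},\qquad a\in\{l,r\},$$
exist and commute with $H$. They therefore have fibres $P_a^\pm(\lambda)$ in the spectral representation $\mathcal H_{\rm ac}=\int^\oplus\mathfrak h(\lambda)\,d\lambda$. Let $N(\lambda)=\dim\mathfrak h(\lambda)$ be the absolutely continuous (a.c.) multiplicity.

Define the *dynamical* and *spectral transmission operators* by
$$T_{\rm d}(\lambda)=P_r^+(\lambda)P_l^-(\lambda),\qquad T_{\rm s}(z)=2i\varepsilon\,\chi_rR(z)\chi_l .$$
Put $\tau(\lambda)=(\tau_n(\lambda))_{n\ge1}=s(T_{\rm d}(\lambda))$. Since $P_l^-P_l^+P_l^-=P_l^--T_{\rm d}^*T_{\rm d}$, the numbers $1-\tau_n^2$ are the dynamical reflection probabilities of the individual channels. As in [LPPZ], a closed channel counts as totally reflected.

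**Theorem A.** Let $\chi_r$ be a cut for $H$. For a.e. $\lambda$, the operator $T_{\rm d}(\lambda)$ is trace class and the following hold.

(a) As $\varepsilon\downarrow0$, $s(T_{\rm s}(\lambda+i\varepsilon))\to\tau(\lambda)$ in $\ell^\infty$. If $C$ is trace class, the convergence is in $\ell^1$.

(b) Suppose that a self-adjoint $H_\infty$ commutes with $\chi_r$, and that the wave operators of $(H,H_\infty)$ exist and are complete. Then the left-to-right block of the scattering matrix has singular values $\tau(\lambda)$.

(c) If $\operatorname{spec}H\ne\mathbb R$, then $\tau(\lambda)$ is unchanged when left and right are exchanged.

Part (a) needs no decoupled operator, Weyl function, semiboundedness or time-reversal symmetry. The trace class in the definition of a cut cannot be replaced by any Schatten class with exponent $p>1$ (Remark 3.4).

Now let $H$ be a bounded block Jacobi operator on $\ell^2(\mathbb Z;\mathbb C^m)$, or let $H=-d^2/dx^2+V$ on $L^2(\mathbb R;\mathbb C^m)$ with $V\in L^1_{\rm loc}$ Hermitian and limit point at both ends. Let $M_l,M_r$ be its Weyl matrices, normalized in Section 4 to be Herglotz, and put $Y_a=\operatorname{Im}M_a$.

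**Corollary B.** For a.e. $\lambda$, evaluate at $\lambda+i0$ and set
$$\mathsf r=1-2iY_l^{1/2}(M_l+M_r)^{-1}Y_l^{1/2}.$$
Then $\tau_n=0$ for $n>m$, the eigenvalues of $\mathsf r^*\mathsf r$ are $1-\tau_1^2,\dots,1-\tau_m^2$, and
$$\dim\big(\operatorname{Ran}P_l^-(\lambda)\cap\operatorname{Ran}P_r^+(\lambda)\big)=\dim\ker(M_r+M_l^*).\tag{1.1}$$

For $m=1$ we have $\mathsf r=(M_r+\overline{M_l})/(M_r+M_l)$, and we recover the theorem of [BRS, LPPZ]. The finite-rank formula for $\mathsf r$ can also be obtained by combining [BMN] with [LPPZ]. What is new in this paper is Theorem A in its stated generality, and Theorems C and D.

### 1.3 Stationary operators

Call $H$ *reflectionless* if $P_l^-=P_r^+$, or equivalently $P_r^-=P_l^+$.

Let $\mathcal H=\ell^2(\mathbb Z;\mathcal K)$, where $\mathcal K$ may be infinite-dimensional. Let $\Pi_n$ project onto cell $n$, let $\chi_r=\sum_{n\ge0}\Pi_n$, and let $\Gamma$ be the right shift. A measurable family of self-adjoint operators $H_\omega$ is *stationary* if $H_{\theta\omega}=\Gamma^*H_\omega\Gamma$ for an invertible probability-preserving map $\theta$.

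**Theorem C.** Let $H_\omega$ be stationary. Assume that $\chi_r$ is almost surely a cut and that $\mathbb E\|\Pi_0E_I\|_2^2<\infty$ for every $I$. Then almost surely $H_\omega$ is reflectionless.

If also $\operatorname{spec}H_\omega\neq\mathbb R$, then for a.e. $\lambda$ the multiplicity $N(\lambda)$ is finite and even, and $\tau(\lambda)$ consists of $N(\lambda)/2$ ones followed by zeros. In particular, stationary block Jacobi and matrix Schrödinger operators with uniformly bounded coefficients satisfy, almost surely,
$$\dim\ker\big(M_r(\lambda+i0)+M_l(\lambda+i0)^*\big)=N(\lambda)/2\quad\text{for a.e. }\lambda.\tag{1.2}$$

For bounded real ergodic potentials on a strip, $N(\lambda)$ equals a.e. the number of vanishing Lyapunov exponents [KS]. So if exactly $2k$ of the $2m$ exponents vanish, then $M_r$ and $-M_l^*$ agree on a subspace of dimension exactly $k$. The case $k=m$ is the theorem of [KS]. The other cases give a partial version with no hyperbolicity or analyticity assumption. I do not address the reducibility statements of [GJY1, GJY2].

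The proof of Theorem C uses no Kotani theory. It is a mass-transport argument, a device borrowed from percolation [BLPS].

### 1.4 Absence of absolutely continuous spectrum

**Theorem D.** The following operators almost surely have no a.c. spectrum.

(a) $H_\omega=h+\operatorname{diag}(\omega_n)$ on $\ell^2(\mathbb Z)$. Here $h$ is bounded and self-adjoint, it commutes with a positive power of the shift, and $\chi_rh\chi_l$ is trace class. The $\omega_n$ are i.i.d., real and not almost surely constant.

(b) The Dirichlet operator
$$H_\omega=(-i\nabla-\mathbf a)^2+V_0+\sum_{n\in\mathbb Z}\sum_{\nu=1}^q\omega_{n,\nu}\,u_\nu(x_1-n,x')$$
on an open set $\mathcal D\subset\mathbb R\times\Sigma$, with $\Sigma\subset\mathbb R^{d-1}$ bounded, under these assumptions:

- $\mathcal D$ and the bounded real coefficients $\mathbf a,V_0$ are $1$-periodic in $x_1$.
- The $u_\nu\ge0$ are bounded and compactly supported.
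- The sum $\sum_{n,\nu}u_\nu(x_1-n,x')$ is positive a.e. on some slab $\mathcal D\cap\{\alpha<x_1<\beta\}$.
- The $\omega_{n,\nu}$ are i.i.d., and the support of their law is a bounded infinite subset of $\mathbb R$.

Part (a) includes Bernoulli potentials of any strength with hopping $|m-n|^{-p}$, for every $p>1$. For this hopping and the uniform law, localization at all disorders is known for $p>3/2$ by Jiang and Shi [JS], improving [JM]. Bernoulli localization is studied for rational symbols in [LSZ], where the power-law case is listed as open.

Part (b) includes the strip $\mathbb R\times(0,1)$ at arbitrarily weak disorder. The survey [Bo] describes the all-energy problem on this strip and the results for truncations to finitely many transverse modes.

Theorem D does not exclude singular continuous spectrum, and part (b) does not cover Bernoulli couplings.

## 2. Standard tools

For a Hilbert–Schmidt operator $A:\mathcal G\to\mathcal H$, define $A(\lambda):\mathcal G\to\mathfrak h(\lambda)$ on an orthonormal basis by $A(\lambda)e_n=(P_{\rm ac}Ae_n)(\lambda)$. Then $\int\|A(\lambda)\|_2^2\,d\lambda\le\|A\|_2^2$.

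**(T1)** (Pearson; [RS, §XI.3].) If $X$ is bounded and $HX-XH$ is trace class, then $e^{itH}Xe^{-itH}P_{\rm ac}$ converges strongly as $t\to\pm\infty$. Also, $Ke^{-itH}P_{\rm ac}\to0$ strongly for compact $K$.

**(T2)** (Birman–Entina; [Y, §6.1].) Let $A,B$ be Hilbert–Schmidt. For a.e. $\lambda$, as $\varepsilon\downarrow0$, the operators $A^*R(\lambda\pm i\varepsilon)B$ converge in Hilbert–Schmidt norm, and
$$\varepsilon A^*R(z)^*R(z)B\to\pi A(\lambda)^*B(\lambda)\quad\text{in trace norm}.$$
Vectors are the case $\mathcal G=\mathbb C$.

**(T3)** ([Si, Ch. 1], [PS].) We have
$$\|s(X)-s(Y)\|_{\ell^\infty}\le\|X-Y\|,\qquad \|s(X)-s(Y)\|_{\ell^1}\le\|X-Y\|_1,$$
$$\big\||X|-|Y|\big\|_2^2\le\|X^*X-Y^*Y\|_1 .$$
By polar decomposition, $s(X\Theta Y^*)=s(|X|\Theta|Y|)$ for bounded $\Theta$.

## 3. Proof of Theorem A

The method is that of stationary scattering theory [Y], applied to the pair $(H,H)$ with identification operator $\chi_r$.

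The operator $F(z)=(H-i)R(z)=1+(z-i)R(z)$ has inverse $1-(z-i)R(i)$. Taking commutators with $\chi_r$ gives
$$[\chi_r,R(z)]=F(z)CF(z).\tag{3.1}$$
So $T_{\rm s}(z)$ is compact, and adding a real constant to $H$ preserves cuts.

For bounded self-adjoint $j$, define the *current* $J_I(j)=i[H,E_IjE_I]$. Direct computation gives
$$J_I(j)=i(H-i)E_I\,[j,R(i)]\,E_I(H-i).\tag{3.2}$$
In particular $J_I(\chi_r)$ is trace class.

**Lemma 3.1.** The limits $P_a^\pm$ exist. They are orthogonal projections commuting with $H$, and $P_l^\pm+P_r^\pm=P_{\rm ac}$.

Suppose that $(j-\chi_r)E_I$ is compact and that $J_I(j)=AB^*$ with $A,B$ Hilbert–Schmidt. Then for a.e. $\lambda\in I$,
$$T_{\rm d}(\lambda)=2\pi P_r^+(\lambda)A(\lambda)B(\lambda)^*P_l^-(\lambda).\tag{3.3}$$
Moreover,
$$\int_I\|T_{\rm d}(\lambda)\|_1\,d\lambda\le2\pi\|J_I(j)\|_1.\tag{3.4}$$

*Proof.* By Stone–Weierstrass, $[\chi_r,f(H)]$ is compact for $f\in C_0(\mathbb R)$. Let $\psi\in\mathcal H_{\rm ac}$ satisfy $f(H)\psi=\psi$ for some $I$ and some $f\in C_c(I)$. Such vectors are dense in $\mathcal H_{\rm ac}$. We have
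$$(1-E_I)\chi_re^{-itH}\psi=(1-E_I)[\chi_r,f(H)]e^{-itH}\psi\to0.$$
So (T1), applied to $E_I\chi_rE_I$, gives existence of the limits.

Each limit $P$ commutes with the group $e^{isH}$, hence $P=P_{\rm ac}P$. Thus $P$ is a strong limit of self-adjoint operators. Also $\|P\psi\|^2=\lim\|\chi_ae^{-itH}P_{\rm ac}\psi\|^2=\langle\psi,P\psi\rangle$, so $P$ is a projection. The sum rule is clear.

Next take $\phi,\psi\in E_I\mathcal H_{\rm ac}$ with bounded fibre norms. Then
$$\frac d{dt}\langle e^{-itH}\phi,je^{-itH}\psi\rangle=\langle A^*e^{-itH}\phi,B^*e^{-itH}\psi\rangle .$$
Here $B^*e^{-itH}\psi=\int e^{-it\lambda}B(\lambda)^*\psi(\lambda)\,d\lambda$ is the Fourier transform of a function in $L^1\cap L^2$, and likewise for $A$. Integrating over $t\in\mathbb R$ and using Plancherel's theorem,
$$\langle\phi,(P_r^+-P_r^-)\psi\rangle=2\pi\int_I\langle\phi(\lambda),A(\lambda)B(\lambda)^*\psi(\lambda)\rangle\,d\lambda .$$
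Hence $P_r^+(\lambda)-P_r^-(\lambda)=2\pi A(\lambda)B(\lambda)^*$ a.e. on $I$. Multiplying by $P_r^+$ on the left and $P_l^-$ on the right gives (3.3). For (3.4), choose $A,B$ with $\|A\|_2\|B\|_2=\|J_I(j)\|_1$ and use Cauchy–Schwarz. ∎

**Lemma 3.2.** If $A$ is Hilbert–Schmidt, then for a.e. $\lambda$,
$$\varepsilon\,\|(\chi_a-P_a^\pm)R(\lambda\pm i\varepsilon)A\|_2^2\to0 .$$

*Proof.* We may exchange $l$ with $r$, and $H$ with $-H$. So it suffices to treat $\chi=\chi_r$, $P=P_r^+$ and $R=R(\lambda+i\varepsilon)$.

We first show that $\varepsilon\langle R\phi,\chi R\psi\rangle$ converges for a.e. $\lambda\in I$, for any fixed $\phi,\psi$. The operator $(1-E_I)R$ stays bounded as $\varepsilon\downarrow0$. By (T2), so do $\sqrt\varepsilon R\phi$ and $\sqrt\varepsilon R\psi$. We may therefore replace $\chi$ by $X=E_I\chi E_I$. From $[H,X]=(H-\bar z)X-X(H-z)-2i\varepsilon X$ we get
$$2\varepsilon R^*XR=R^*J_I(\chi)R-iXR+iR^*X .$$
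Factor $J_I(\chi)$ into two Hilbert–Schmidt operators. Then the matrix element of each term on the right converges a.e., by (T2).

Since $P$ commutes with $R$, expanding the square shows that $g_\varepsilon(\lambda)=\varepsilon\|(\chi-P)R\psi\|^2$ has a limit a.e. If $\psi\perp\mathcal H_{\rm ac}$, the limit is zero by (T2). If $\psi\in\mathcal H_{\rm ac}$, Plancherel's theorem and the definition of $P$ give
$$\int g_\varepsilon(\lambda)\,d\lambda=2\pi\varepsilon\int_0^\infty e^{-2\varepsilon t}\|(\chi-P)e^{-itH}\psi\|^2\,dt\to0,$$
and the limit is zero by Fatou's lemma. This proves the lemma for vectors, hence for finite-rank $A$.

In general, let $A_n$ be $A$ with its first $n$ columns set to zero. Since $\|\chi-P\|\le1$, the finite-rank case and (T2) bound the limit superior by $\pi\|A_n(\lambda)\|_2^2$. This tends to zero a.e. as $n\to\infty$. ∎

**Lemma 3.3.** Let $A,B:\mathcal G\to\mathcal H$ be Hilbert–Schmidt. For a.e. $\lambda$, and for every family $\Theta_\varepsilon\to\Theta$ converging in operator norm,
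$$s\big(2\varepsilon\chi_rR(z)A\Theta_\varepsilon B^*R(z)\chi_l\big)\to s\big(2\pi P_r^+(\lambda)A(\lambda)\Theta B(\lambda)^*P_l^-(\lambda)\big)\quad\text{in }\ell^1.$$

*Proof.* Put
$$X_\varepsilon=\sqrt{2\varepsilon}\,R(z)P_r^+A,\qquad Y_\varepsilon=\sqrt{2\varepsilon}\,R(\bar z)P_l^-B,$$
$$X_0=\sqrt{2\pi}\,P_r^+(\lambda)A(\lambda),\qquad Y_0=\sqrt{2\pi}\,P_l^-(\lambda)B(\lambda).$$
By (T2) and (T3), $|X_\varepsilon|\to|X_0|$ and $|Y_\varepsilon|\to|Y_0|$ in Hilbert–Schmidt norm. So $|X_\varepsilon|\Theta|Y_\varepsilon|\to|X_0|\Theta|Y_0|$ in trace norm. By Lemma 3.2, the operator on the left of the claim differs from $X_\varepsilon\Theta Y_\varepsilon^*$ by $o(1)$ in trace norm. Now apply (T3). ∎

**Proof of Theorem A.** The operator $T_{\rm d}(\lambda)$ is trace class a.e. by (3.4).

(a) Let $\lambda\in I$ not be an eigenvalue. Then $\varepsilon F(z)$ and its adjoint are uniformly bounded and tend strongly to zero, while $(1-E_I)F(z)$ stays bounded. As $C$ is compact,
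$$\varepsilon\big(FCF-FE_ICE_IF\big)=F(1-E_I)\,C(\varepsilon F)+(\varepsilon F)E_IC\,(1-E_I)F\to0$$
in norm. The convergence is in trace norm if $C$ is trace class.

Since $\chi_rR\chi_l=\chi_r[\chi_r,R]\chi_l$, formulas (3.1) and (3.2) now give
$$T_{\rm s}(z)=2\varepsilon\,\chi_rR(z)J_I(\chi_r)R(z)\chi_l+o(1)\tag{3.5}$$
in the same sense. Write $J_I(\chi_r)=AB^*$ and apply Lemma 3.3 with $\Theta=1$, together with (3.3) and (T3).

(b) This is the argument of [LPPZ]. Let $w_\pm$ be the wave operators. For $\phi\in\mathcal H_{\rm ac}(H_\infty)$,
$$e^{itH}\chi_ae^{-itH}w_\pm\phi=e^{itH}e^{-itH_\infty}\chi_a\phi+o(1)\to w_\pm\chi_a\phi\qquad(t\to\pm\infty).$$
Thus $P_a^\pm=w_\pm\chi_aw_\pm^*$, and $P_r^+P_l^-=w_+(\chi_rw_+^*w_-\chi_l)w_-^*$. The intertwining unitaries $w_\pm$ act fibrewise, which proves (b).

(c) Decompose the unitary $U(z)=(H-\bar z)R(z)=1+2i\varepsilon R(z)$ into blocks $U_{ab}$. The blocks $U_{rl}=T_{\rm s}(z)$ and $U_{lr}$ are compact, so $U_{ll}$ is Fredholm. Its index is constant on the upper half-plane. The index is zero, because $U(z)\to1$ in norm as $z$ approaches a real point outside the spectrum.

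Hence $U_{ll}^*U_{ll}$ and $U_{ll}U_{ll}^*$ are unitarily equivalent. Since
$$U_{rl}^*U_{rl}=1-U_{ll}^*U_{ll},\qquad U_{lr}U_{lr}^*=1-U_{ll}U_{ll}^*,$$
we get $s(U_{rl})=s(U_{lr})$. Apply (a) in both directions. ∎

**Remark 3.4 (sharpness).** Fix $p>1$, and let $H_1$ be bounded and purely a.c. By the Weyl–von Neumann–Kuroda theorem [Ka, §X.2], there is a pure point $H_2$ with $H_1-H_2$ in the Schatten class $\mathfrak S_p$. Take $H=H_1\oplus H_2$ and $\chi_r=\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Then $C\in\mathfrak S_p$, and
$$e^{itH}\chi_re^{-itH}(\psi,0)=\tfrac12\big(\psi,\,e^{itH_2}e^{-itH_1}\psi\big).$$
The second component has constant norm and tends weakly to zero. So $P_r^\pm$ do not exist.

## 4. Proof of Corollary B

In the Schrödinger case, let $\chi_r=1_{(0,\infty)}$. Let $\gamma_a(z)$ be the square-integrable matrix solution on the half-line $a$ that equals $1$ at $x=0$, regarded as a map $\mathbb C^m\to L^2$. Put $M_r=\partial_x\gamma_r|_{x=0}$ and $M_l=-\partial_x\gamma_l|_{x=0}$.

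In the Jacobi case, let $H_a$ be the compression of $H$ to $\operatorname{Ran}\chi_a$. Let $\iota$ embed $\mathbb C^m$ at site $0$, and put $b=\chi_lH\iota$. Define
$$M_r=-\big(\iota^*(H_r-z)^{-1}\iota\big)^{-1},\qquad M_l=b^*(H_l-z)^{-1}b,$$
$$\gamma_r=-(H_r-z)^{-1}\iota M_r,\qquad \gamma_l=-(H_l-z)^{-1}b .$$

Put $M=M_l+M_r$. In both cases, for all nonreal $z$, we have $M_a(\bar z)=M_a(z)^*$ and
$$\operatorname{Im}M_a(z)=(\operatorname{Im}z)\,\gamma_a(z)^*\gamma_a(z),\qquad \chi_rR(z)\chi_l=-\gamma_r(z)M(z)^{-1}\gamma_l(\bar z)^* .$$
In the first case these are the standard Weyl and Green function formulas [CGHL]. In the second they follow from the resolvent identity and the Schur complement formula.

Thus $C$ has finite rank and $\chi_r$ is a cut. By (T3), $T_{\rm s}(z)$ has the same singular values as $\mathsf t=2Y_r^{1/2}M^{-1}Y_l^{1/2}$. The Herglotz functions $M_l$, $M_r$ and $-M^{-1}$ have finite boundary values a.e. So Theorem A(a) gives $\tau(\lambda)=s(\mathsf t(\lambda+i0))$.

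The identity $M^{-1}-(M^*)^{-1}=-2i(M^*)^{-1}(Y_l+Y_r)M^{-1}$ yields $\mathsf r^*\mathsf r+\mathsf t^*\mathsf t=1$. This proves the claim about eigenvalues.

The left side of (1.1) is the number of $\tau_n$ equal to $1$, hence equals $\dim\ker\mathsf r$. Since $\dim\ker(1-XY)=\dim\ker(1-YX)$,
$$\dim\ker\mathsf r=\dim\ker(1-2iY_lM^{-1})=\dim\ker(M-2iY_l)=\dim\ker(M_r+M_l^*).\qquad∎$$

## 5. Proof of Theorem C

Almost surely $\Pi_0E_I$ is compact for all $I$, so $\Pi_0e^{-itH}P_{\rm ac}\to0$ strongly. Moving the cut by one cell therefore does not change $P_a^\pm$. It follows that
$$P_a^\pm(H_{\theta\omega})=\Gamma^*P_a^\pm(H_\omega)\Gamma .$$
These projections are measurable in $\omega$, because $P_{\rm ac}(H_\omega)$ is [CL, Ch. V].

Let $Q$ be either $P_l^+E_I$ or $P_r^-E_I$, and put
$$p_t(m,n)=\mathbb E\,\|\Pi_me^{-itH}Q\,\Pi_n\|_2^2 .$$
Stationarity gives $p_t(m,n)=p_t(m-n,0)$. Since $Q$ is self-adjoint and commutes with $H$, taking adjoints gives $p_t(m,n)=p_{-t}(n,m)$. Hence $p_t(n,0)=p_{-t}(-n,0)$. Summing over $n\ge0$,
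$$\mathbb E\,\|\chi_re^{-itH}Q\,\Pi_0\|_2^2=\mathbb E\,\|(\chi_l+\Pi_0)e^{itH}Q\,\Pi_0\|_2^2 .$$

The operator $Q\Pi_0$ is Hilbert–Schmidt with range in $\mathcal H_{\rm ac}$, and both integrands are at most $\|E_I\Pi_0\|_2^2$. Letting $t\to+\infty$, dominated convergence gives
$$\mathbb E\,\|P_r^+Q\,\Pi_0\|_2^2=\mathbb E\,\|P_l^-Q\,\Pi_0\|_2^2 .$$

For $Q=P_l^+E_I$ the left side vanishes, so $P_l^-P_l^+E_I\Pi_0=0$ almost surely. By stationarity, and letting $I\uparrow\mathbb R$, we get $P_l^-P_l^+=0$. This says $P_l^-\le P_r^+$. For $Q=P_r^-E_I$ the right side vanishes, and in the same way $P_r^+\le P_l^-$. So $H_\omega$ is reflectionless.

Now $T_{\rm d}(\lambda)=P_r^+(\lambda)$ is a trace class projection, so it has finite rank. The transmission operator in the opposite direction is $P_l^+(\lambda)$. If $\operatorname{spec}H_\omega\ne\mathbb R$, the two ranks agree by Theorem A(c), and their sum is $N(\lambda)$.

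Finally, (1.2) follows from (1.1) once the moment hypothesis is checked. It is trivial for block Jacobi operators. For uniformly bounded matrix potentials it follows from
$$\|\Pi_0E_I\|_2\le\|\Pi_0(1-\partial_x^2)^{-1}\|_2\,\|(1-\partial_x^2)E_I\|.\qquad∎$$

## 6. Long-range operators and waveguides

Let $H=h+V$ on $\ell^2(\mathbb Z)$, with $h$ bounded and self-adjoint and $V$ any real diagonal operator. Then $C=R(i)[h,\chi_r]R(i)$. So $\chi_r$ is a cut whenever $\chi_rh\chi_l$ is trace class.

For hopping $|m-n|^{-p}$ with $p>1$, this block is the Hankel matrix
$$(m+n+1)^{-p}=c_p\int_0^\infty y^{p-1}e^{-y}e^{-my}e^{-ny}\,dy,\qquad m,n\ge0,$$
where $c_p>0$. It is positive with finite trace, hence trace class.

Next let $\mathcal D\subset\mathbb R\times\Sigma$ be open, with $\Sigma$ bounded. Let $\mathbf a$ and $V$ be bounded and real, and put $D=-i\nabla-\mathbf a$. Let $H$ be defined by the form $\|D\psi\|^2+\langle\psi,V\psi\rangle$ on $H_0^1(\mathcal D)$.

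Fix a smooth real function $j(x_1)$ that equals $0$ near $-\infty$ and $1$ near $+\infty$. Fix also $\eta\in C_c^\infty(\mathbb R;[0,1])$, a function of $x_1$ with $\eta=1$ on $\operatorname{supp}j'$.

**Lemma 6.1.** The projection $\chi_r=1_{\{x_1>0\}}$ is a cut for $H$. If $V\ge0$, there is a constant $\kappa=\kappa(I,j,\eta,\Sigma)$, independent of $V$, such that for all measurable $\mathcal B\subset\mathcal D$,
$$\|1_{\mathcal B}E_I\|_2^2\le\kappa|\mathcal B|,\qquad \|V^{1/2}\eta E_I\|_2^2\le\kappa,\qquad \|J_I(j)\|_1\le\kappa\|\eta E_I\|_2 .\tag{6.1}$$

*Proof.* Adding a constant, we may assume $V\ge0$. The diamagnetic inequality and domain monotonicity give $|e^{-H}f|\le e^{\Delta}|f|$, where $\Delta$ is the Laplacian on $\mathbb R^d$ (see [HS]). Thus $E_I:L^2\to L^\infty$ is bounded uniformly in $V$. So $\sum_n|\psi_n(x)|^2$ is uniformly bounded a.e. for any orthonormal basis $(\psi_n)$ of $\operatorname{Ran}E_I$. This gives the first bound.

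For $\psi$ in the domain of $H$, the product rule gives
$$\operatorname{Re}\langle\eta\psi,\eta H\psi\rangle\ge\tfrac12\|\eta D\psi\|^2+\|V^{1/2}\eta\psi\|^2-2\|\eta'\psi\|^2 .$$
Sum this over the basis $(\psi_n)$ and use the first bound. We obtain uniform bounds on $\|V^{1/2}\eta E_I\|_2$ and $\|\eta D_1E_I\|_2$.

For $\phi,\psi$ in the domain of $H$, the product rule also gives
$$i\big(\langle H\phi,j\psi\rangle-\langle j\phi,H\psi\rangle\big)=\langle D_1\phi,j'\psi\rangle+\langle j'\phi,D_1\psi\rangle .\tag{6.2}$$
Hence $\|J_I(j)\|_1\le2\|j'\|_\infty\|\eta D_1E_I\|_2\|\eta E_I\|_2$, which is the third bound.

By the first bound, $fR(\pm i)$ is compact for every bounded compactly supported $f$, being the norm limit of $fE_IR(\pm i)$ as $I\uparrow\mathbb R$. By (6.2),
$$i[j,R(i)]=(D_1R(-i))^*j'R(i)+(j'R(-i))^*D_1R(i).$$
This is compact because $D_1R(\pm i)$ is bounded. The commutator $[\chi_r-j,R(i)]$ is also compact, so $C$ is compact.

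Finally, $E_I[j,R(i)]E_I$ is trace class by (3.2) and the third bound. The operator $E_I(\chi_r-j)E_I$ is trace class by the first bound. So $E_ICE_I$ is trace class. ∎

Theorem A therefore applies to all these operators, and Theorem C applies to their stationary versions (with uniformly bounded coefficients in the waveguide case).

## 7. Proof of Theorem D

By Theorem C, transmission is perfect for almost all values of the couplings. We extend this to all real values of finitely many couplings. We can then insert a high barrier and use a trace norm estimate in the spirit of Simon and Spencer [SS], even though the random potential never produces that barrier.

**Proposition 7.1.** Let $K$ be an orthogonal projection, and let $W_1,\dots,W_L$ be bounded self-adjoint operators with $W_n=KW_nK$. Put $H_v=H_0+\sum v_nW_n$. Assume that, for all $v\in\mathbb R^L$, the projection $\chi_r$ is a cut for $H_v$ and each $KE_I(H_v)$ is Hilbert–Schmidt.

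Let $\mu$ be a probability measure on $\mathbb R$ such that $H_v$ is reflectionless for $\mu^{\otimes L}$-a.e. $v$. Assume one of the following.

1. The support of $\mu$ has an accumulation point in $\mathbb R$.
2. The support of $\mu$ has at least two points, and the $W_n$ are mutually orthogonal rank-one projections with sum $K$.

Let $H=H_{v^0}$ be reflectionless, and put $k(\lambda)=\operatorname{rank}P_r^+(\lambda)$ for this operator. Then for **every** $v\in\mathbb R^L$ and a.e. $\lambda$, the sequence $\tau^v(\lambda)$ belonging to $H_v$ consists of $k(\lambda)$ ones followed by zeros.

*Proof.* Fix $I$ and consider $\lambda\in I$. Objects without the label $v$ refer to $H$.

*Step 1: a formula for $\tau^v$.* Put $W=\sum(v_n-v_n^0)W_n$, $Z=E_IK$ and $G(z)=KR(z)K$, all regarded as operators defined on $\operatorname{Ran}K$. The operator $G(z)$ is compact, and
$$G(z)=Z^*R(z)Z+K(1-E_I)R(z)K .$$
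By (T2), it has a norm limit $G$ as $\varepsilon\downarrow0$ for a.e. $\lambda$, and
$$G-G^*=2\pi i\,Z(\lambda)^*Z(\lambda).\tag{7.1}$$
Likewise $G_v(z)=KR_v(z)K$ has a norm limit a.e. The resolvent identity gives $(1+G(z)W)^{-1}=1-G_v(z)W$. So, for each fixed real $v$, the operator $1+GW$ is invertible for a.e. $\lambda$.

Whenever it is invertible, define
$$\Theta=W(1+GW)^{-1},\qquad S_v=1-2\pi i\,Z(\lambda)\Theta Z(\lambda)^* .$$
For real $v$ we have $\Theta-\Theta^*=\Theta^*(G^*-G)\Theta$. With (7.1) this gives $S_v^*S_v=1$.

Let $\Theta_\varepsilon=W(1+G(z)W)^{-1}$. Then $R_v=R-RK\Theta_\varepsilon KR$. Write $J_I(\chi_r)=AB^*$. The operators $(1-E_I)R$, $\sqrt\varepsilon RZ$ and $\sqrt\varepsilon Z^*R$ stay bounded, so (3.5) gives
$$T^v_{\rm s}(z)=2\varepsilon\,\chi_rR\,\big(AB^*-iZ\Theta_\varepsilon Z^*\big)\,R\chi_l+o(1)$$
in norm. Apply Lemma 3.3 to the row operators $(A,Z)$ and $(B,Z)$, with middle factor $1\oplus(-i\Theta_\varepsilon)$. By (3.3), and Theorem A(a) for $H_v$,
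$$\tau^v(\lambda)=s\big(P_r^+(\lambda)S_vP_l^-(\lambda)\big)\quad\text{for a.e. }\lambda\in I.\tag{7.2}$$

*Step 2: reflectionless values of $v$.* Put $P=P_r^+(\lambda)=P_l^-(\lambda)$, which has finite rank $k(\lambda)$. Suppose that $H_v$ is reflectionless too. Then $\tau^v(\lambda)$ consists of $k_v(\lambda)$ ones followed by zeros, and (7.2) gives $k_v\le k$. Exchanging $v$ and $v^0$ gives $k_v=k$.

Thus $PS_vP$ is unitary on $\operatorname{Ran}P$. Since $S_v$ is an isometry,
$$\Phi(v):=(1-P)S_vP=0\quad\text{for a.e. }\lambda .$$

*Step 3: continuation.* Choose a countable set of reflectionless values of $v$ that is dense in $(\operatorname{supp}\mu)^L$. For a.e. $\lambda$, the function $\Phi$ vanishes on this whole set. For such $\lambda$, it is holomorphic on the open set
$$\mathcal O=\{v\in\mathbb C^L:1+GW\text{ is invertible}\},$$
and by continuity it vanishes on $\mathcal O\cap(\operatorname{supp}\mu)^L$. We claim that $\Phi=0$ on $\mathcal O$.

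In case 1, let $\xi$ be an accumulation point of the support. After discarding a null set of $\lambda$, the point $v^*=(\xi,\dots,\xi)$ lies in $\mathcal O$. The identity theorem, applied one variable at a time, gives $\Phi=0$ near $v^*$. By the analytic Fredholm theorem, each complex line through $v^*$ meets $\mathcal O$ in the complement of a discrete set. The claim follows.

In case 2, choose $\xi\ne\xi'$ in the support. After discarding a null set, $\{\xi,\xi'\}^L\subset\mathcal O$. For $x,y\in\operatorname{Ran}K\cong\mathbb C^L$,
$$\det(1+GW)\,\langle y,\Theta x\rangle=\det\big(1+(G+xy^*)W\big)-\det(1+GW).$$
Since $W$ is diagonal, both determinants are affine in each $v_n$ separately. The same is then true of $\det(1+GW)\Phi(v)$. Such a polynomial is identically zero if it vanishes on $\{\xi,\xi'\}^L$. This proves the claim.

Now fix any real $v$. For a.e. $\lambda$ it lies in $\mathcal O$, so the isometry $S_v$ maps $\operatorname{Ran}P$ into itself. Formula (7.2) completes the proof. ∎

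**Proof of Theorem D.** By Section 6, Theorem C applies to both models. In (a) we take one period of $h$ as a cell. Let $\mu$ be the single-site law.

By Fubini's theorem, almost every $\omega$ has two properties. First, $H_\omega$ is reflectionless. Second, for each finite index set $\Lambda$, the operator obtained by replacing the couplings in $\Lambda$ by $v$ is reflectionless for $\mu^{\otimes\Lambda}$-a.e. $v$.

Fix such an $\omega$, and let $k(\lambda)$ be the rank of $P_r^+(\lambda)$ for $H_\omega$. Apply Proposition 7.1 with $v^0=\omega|_\Lambda$. In (a) use case 2, with $K=1_\Lambda$. In (b) use case 1, with $K$ the indicator of a bounded set containing the supports of the single-site potentials indexed by $\Lambda$. By (3.4), for every real $v$,
$$\int_Ik(\lambda)\,d\lambda\le2\pi\|J_I^v(j)\|_1.\tag{7.3}$$
Here $J^v_I$ is the current of $H_v$. We take $j=\chi_r$ in (a), and $j$ as in Lemma 6.1 in (b). Below, $E_I^v=E_I(H_v)$.

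(a) Take $v=(g,\dots,g)$ with $g>0$. Then $gKE_I^v=K(H_v-h)E_I^v$, so $\|KE_I^v\|\to0$ as $g\to\infty$. Since $J_I^v(\chi_r)=iE_I^v[h,\chi_r]E_I^v$,
$$\|J_I^v(\chi_r)\|_1\le\|KE_I^v\|\,\|[h,\chi_r]\|_1+\|(1-K)[h,\chi_r]\|_1 .$$
The right side tends to zero if we let $g\to\infty$ and then $\Lambda\uparrow\mathbb Z$.

(b) Add a constant so that the potential of $H_\omega$ is nonnegative. Choose $\Lambda$ so that the sum $u$ of its single-site potentials is positive a.e. on the slab $\mathcal B=\mathcal D\cap\{\alpha<x_1<\beta\}$. Choose $j'$ and $\eta$ supported in $(\alpha,\beta)$, and take $H_v=H_\omega+gu$ with $g>0$. For $\delta>0$, the first two bounds in (6.1) give
$$\|\eta E_I^v\|_2^2\le\frac{\kappa}{g\delta}+\kappa\,\big|\{x\in\mathcal B:u(x)<\delta\}\big| .$$
Let $g\to\infty$ and then $\delta\downarrow0$. By the third bound in (6.1), $\|J_I^v(j)\|_1\to0$.

In both cases (7.3) gives $k=0$ a.e. on every $I$, so $P_r^+=0$. The same argument with left and right exchanged gives $P_l^+=0$. Hence $P_{\rm ac}(H_\omega)=0$. ∎
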